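# Nondivergence obstacle problems on arbitrary periodic sets: a sharp uniform error estimate and the value of the strange term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_\varepsilon$ be the least supersolution of $a_{ij}(x/\varepsilon)D_{ij}u=0$ that lies above an obstacle on a periodic set $\varepsilon K$. Kim, Lee, Lee and Yoo proved qualitative homogenization for balls of critical size and coefficients of Dini mean oscillation. We prove an $O(\varepsilon)$ estimate in the maximum norm, with a corrector, for all continuous periodic coefficients and for periodic sets of any shape and size. The constant depends on the coefficients only through their ellipticity and does not depend on $K$. The rate is optimal. For small holes we identify the coefficient of the strange term as the invariant density at the hole times the capacity for the frozen operator. This disproves a conjecture of those authors. We also give a necessary and sufficient condition for convergence, and show that convergence can fail under any non-Dini modulus of continuity.

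## 1. Introduction

### 1.1. Setting

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded $C^{1,1}$ domain, and let $\varphi\in C^{1,1}(\overline\Omega)$ satisfy $\varphi\le0$ on $\partial\Omega$. "Periodic" means $\mathbb Z^n$-periodic, and $Q=[-\frac12,\frac12)^n$. Let $A=(a_{ij})$ be continuous, symmetric and periodic, with $\lambda I\le A\le\Lambda I$ and $\lambda>0$. Put
$$L=a_{ij}(y)D_{ij},\qquad L_\varepsilon=a_{ij}(x/\varepsilon)D_{ij}.$$
The *invariant density* is the periodic function $m\ge0$ with $D_{ij}(a_{ij}m)=0$ and $\int_Qm=1$. We write
$$\langle f\rangle=\int_Qfm,\qquad \bar A=(\bar a_{ij})=\langle A\rangle,\qquad \bar L=\bar a_{ij}D_{ij}.$$

Let $K$ be a closed periodic set with $\emptyset\ne K\ne\mathbb R^n$. Call $u\in C(\overline\Omega)$ *admissible* if
$$L_\varepsilon u\le0\text{ in }\Omega\text{ in the viscosity sense},\qquad u=0\text{ on }\partial\Omega,\qquad u\ge\varphi\text{ on }\varepsilon K\cap\overline\Omega .$$
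Let $u_\varepsilon$ be the infimum of the admissible functions. These functions are nonnegative, so this is the obstacle problem with obstacle $\varphi\mathbf 1_{\varepsilon K}$.

For $\beta\in[0,\infty)$, let $v_\beta$ solve
$$\bar Lv_\beta+\beta(\varphi-v_\beta)_+=0\ \text{ in }\Omega,\qquad v_\beta=0\ \text{ on }\partial\Omega. \tag{1.1}$$
The limit $v_\infty=\lim_{\beta\to\infty}v_\beta$ solves the ordinary obstacle problem for $\bar L$ and $\varphi$.

### 1.2. Previous results

For the Laplacian, the "strange term" in (1.1) was found by Cioranescu and Murat [CM]. Caffarelli and Lee [CL] developed a viscosity method for it, and Lee and Lee [LL] treated fully nonlinear operators without oscillating coefficients.

For oscillating coefficients in nondivergence form, the best result I know is the following.

> **Theorem** (Kim, Lee, Lee and Yoo [KLLY, Theorem 1.1]). Let $n\ge3$, let $\varphi$ be smooth, and let $A$ have Dini mean oscillation. Let $K=\mathbb Z^n+r\overline B_1$ with $r=\varepsilon^{2/(n-2)}$. Then there is $\beta_0\ge0$ such that $u_\varepsilon\to v_{\beta_0}$ in every $L^q(\Omega)$, $q<\infty$, and uniformly on
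> $$\Omega^\varepsilon:=\{x\in\Omega:\operatorname{dist}(x,\varepsilon\mathbb Z^n)\ge\varepsilon\sqrt r\}.$$

This theorem gives no rate and does not identify $\beta_0$. It is conjectured in [KLLY, Remark 5.2] that $\beta_0$ is the capacity of $B_1$ for $\bar L$.

There are related results for other problems.

- Dirichlet problems in divergence form, with both coefficients and holes varying, were treated qualitatively in [AB, DM].
- For the Dirichlet Laplacian with holes of a fixed shape, $L^2$ and $H^1$ error estimates appear in [KM, J]. Jing [J] uses one cell problem for all hole sizes.
- Sato [Sa] uses torsion functions to obtain $L^q$ estimates, $q\le 2$, for divergence form Dirichlet problems with general supercritical holes.
- Without obstacles, the rate $O(\varepsilon)$ for $L_\varepsilon$ is classical for smooth data [BLP]. Guo, Tran and Yu [GTY] showed that it is generically optimal.

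### 1.3. New results

Call $K$ *regular* if there is a continuous periodic function $\tau$ with
$$-L\tau=1\ \text{ in }\mathbb R^n\setminus K\ \text{(in the strong sense)},\qquad\tau=0\ \text{ on }K.$$
For example, the closure of a periodic open set with Lipschitz boundary is regular. This qualitative assumption is removed in Remark 10. Define
$$T=\max\tau,\qquad w=1-\frac{\tau}{T},\qquad\beta_\varepsilon=\frac1{\varepsilon^2T}.$$
For balls, $w$ is the corrector used in [KLLY].

**Theorem 1.** There is $C=C(n,\lambda,\Lambda,\Omega)$ such that, for every $A$ as above, every regular $K$ and every $\varepsilon\in(0,1]$,
$$\sup_{x\in\Omega}\Big|u_\varepsilon(x)-v_{\beta_\varepsilon}(x)-\big(\varphi-v_{\beta_\varepsilon}\big)_+(x)\,w(x/\varepsilon)\Big|\le C\varepsilon\,\|\varphi\|_{C^{1,1}(\overline\Omega)}. \tag{1.2}$$

Both $A$ and $K$ may therefore depend on $\varepsilon$ in any way. The set $K$ may consist of many holes per cell, or be a connected network. The estimate is uniform across the subcritical, critical and supercritical regimes.

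**Corollary 2.** Fix $A$, and let $K=K^\varepsilon$ be any regular sets. Then $u_\varepsilon-v_{\beta_\varepsilon}\to0$ in $L^q(\Omega)$ for all $q<\infty$. If $\max\varphi>0$, then $u_\varepsilon$ converges in $L^1(\Omega)$ if and only if $\beta_\varepsilon$ has a limit $\beta_*\in[0,\infty]$. The limit is then $v_{\beta_*}$.

For a constant matrix $A_0>0$, a compact set $H$ and $n\ge3$, put
$$\operatorname{Cap}_{A_0}(H)=\inf\Big\{\int A_0D\zeta\cdot D\zeta:\ \zeta\in C_c^\infty(\mathbb R^n),\ \zeta\ge1\text{ on }H\Big\}.$$
Let $m_r$ denote the average of $m$ over $B_r=B_r(0)$.

**Theorem 3.** Let $n\ge3$ and let $H$ be the closure of a nonempty bounded open set with smooth boundary. Let $K=\mathbb Z^n+rH$ with $r=\varepsilon^{2/(n-2)}$, and let $\varepsilon\to0$.

1. For every continuous $A$,
$$\beta_\varepsilon=(1+o(1))\,m_r\operatorname{Cap}_{A(0)}(H). \tag{1.3}$$
Hence, if $\max\varphi>0$, then $u_\varepsilon$ converges in $L^1(\Omega)$ if and only if $\lim_{r\to0}m_r$ exists in $[0,\infty]$. The convergence is then uniform on $\Omega^\varepsilon$.
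2. If $A$ has Dini mean oscillation, the limit is $v_{\beta_0}$, where
$$\beta_0=m(0)\operatorname{Cap}_{A(0)}(H)\in(0,\infty).$$
3. If $A\in C^{0,\alpha}$ with $0<\alpha<1$, then
$$\sup_\Omega\big|u_\varepsilon-v_{\beta_0}-(\varphi-v_{\beta_0})_+\,w(\cdot/\varepsilon)\big|\le C\varepsilon^{\min\{1,\,2\alpha/(n-2)\}}, \tag{1.4}$$
with $C$ independent of $\varepsilon$. The same bound holds for $\sup_{\Omega^\varepsilon}|u_\varepsilon-v_{\beta_0}|$.

These results are sharp already for the holes considered in [KLLY].

**Theorem 4.** Take $H=\overline B_1$ in Theorem 3.

- **(a)** For each $s>0$ there is a smooth $A$, as close to $I$ in the uniform norm as we wish, with $\beta_0=s\operatorname{Cap}_{\bar A}(\overline B_1)$. Thus the conjecture in [KLLY] is false.
- **(b)** Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is $A$ with modulus $\omega$ such that every $v_\beta$, $0\le\beta\le\infty$, is the $L^1$ limit of $u_\varepsilon$ along some sequence $\varepsilon\to0$.
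- **(c)** There are smooth $A$, $\Omega$ and $\varphi$ for which the left sides of (1.2) and (1.4) are at least $c\varepsilon$ for all small $\varepsilon$, with $c>0$.
- **(d)** If $0<\alpha<1$ and $2\alpha<n-2$, there is $A\in C^{0,\alpha}$ for which the left side of (1.4) is at least $c\varepsilon^{2\alpha/(n-2)}$ for all small $\varepsilon$, whenever $\max\varphi>0$.

To prove Theorem 1 we build a supersolution by placing a multiple of the equilibrium charge of $K$ in each cell. Lemma 9 replaces this charge, which may be very singular, by a source controlled by ellipticity alone. Proposition 8 homogenizes lattice sums of such sources. Gradients of correctors have no uniform pointwise bound, so we control them through the Bernstein-type identity
$$L(\theta^2)=2\theta L\theta+2AD\theta\cdot D\theta.$$

## 2. Linear estimates

In Sections 2–4, $0<\varepsilon\le1$, and the constants $c,C>0$ depend only on $n,\lambda,\Lambda,\Omega$. Fix $p=2n$, so that $W^{2,p}\subset C^{1,1/2}$, and put $R=4\sqrt n$. Solutions are strong $W^{2,p}_{\rm loc}$ solutions unless stated otherwise.

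### 2.1. Standard facts

**(F1)** On a bounded $C^{1,1}$ domain, $Lz=f\in L^p$ with zero boundary values has a unique solution in $W^{2,p}$, and interior and boundary $W^{2,p}$ estimates hold [GT, Theorems 9.11, 9.13, 9.15]. These estimates depend on the modulus of continuity of $A$. In Sections 2–4 we use them quantitatively only for $\bar L$.

**(F2)** The following hold with no dependence on the modulus of continuity: the weak and strong maximum principles, the Alexandrov–Bakelman–Pucci (ABP) estimate, the local maximum principle, and the weak and full Harnack inequalities [GT, Theorems 9.1, 9.6, 9.20, 9.22, Corollary 9.25].

**(F3)** Strong supersolutions are viscosity supersolutions. Since $A$ is continuous, the comparison principle holds between continuous viscosity supersolutions and strong subsolutions [CCKS, §2].

**(F4)** On the torus, $L:W^{2,p}\to L^p$ is Fredholm of index zero, by (F1) and deformation to the Laplacian. Its kernel consists of the constants. Its range contains no function with positive infimum, so the annihilator of the range is spanned by a function $m\ge0$ with $\int_Q m=1$. Thus $L\theta=f$ has a periodic solution exactly when $\langle f\rangle=0$.

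**(F5)** If $F$ is nondecreasing and Lipschitz, then $\bar Lv+F(\varphi-v)=0$ has a unique solution in $W^{2,p}(\Omega)\cap H_0^1(\Omega)$, and the comparison principle holds. This follows from convex minimization and (F1).

We repeatedly use the product formula
$$L_\varepsilon\big(F(x)\theta(x/\varepsilon)\big)=\varepsilon^{-2}F\,L\theta+2\varepsilon^{-1}AD\theta\cdot DF+\theta\,A:D^2F. \tag{2.1}$$
In such formulas, periodic functions and their derivatives are evaluated at $y=x/\varepsilon$.

### 2.2. A norm for periodic sources

For periodic $f\in L^p_{\rm loc}$, scalar or vector valued, define
$$[f]=\inf\big\{M:\ |f|\le M+Lb\ \text{ a.e., for some periodic }b\in W^{2,p}_{\rm loc}\text{ with }|b|\le M\big\}.$$
This quantity is homogeneous, subadditive and monotone in $|f|$, and $[f]\le\|f\|_\infty$.

**Lemma 5.** Let $\theta$ be the periodic solution of $L\theta=f-\langle f\rangle$ with $\theta(0)=0$. Then
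$$|\langle f\rangle|+\|\theta\|_\infty+[D\theta]\le C[f].$$

*Proof.* By homogeneity, assume $|f|\le1+Lb$ with $|b|\le1$. Then $\langle|f|\rangle\le1$, so $|L\theta|\le2+Lb$.

Solve $Lz=L\theta$ in $B_R$ with $z=0$ on $\partial B_R$. Both functions $b+|y|^2/(n\lambda)\pm z$ are subsolutions, so $|z|\le C$. Harnack's inequality gives $\kappa=\kappa(n,\lambda,\Lambda)<1$ with
$$\operatorname{osc}_{B_{R/4}}(\theta-z)\le\kappa\operatorname{osc}_{B_R}(\theta-z).$$
Both balls contain $Q$. Hence $\operatorname{osc}\theta\le\kappa\operatorname{osc}\theta+C$, and so $\|\theta\|_\infty\le C$. Finally,
$$2\lambda|D\theta|^2\le L(\theta^2)+2\|\theta\|_\infty(2+Lb).$$
Since $|D\theta|\le1+|D\theta|^2$, we obtain $[D\theta]\le C$. ∎

In particular, the correctors $\chi=(\chi^{jl})$ defined by $L\chi^{jl}=\bar a_{jl}-a_{jl}$ and $\chi^{jl}(0)=0$ satisfy $\|\chi\|_\infty+[D\chi]\le C$.

**Lemma 6.** Let $e\in W^{2,p}(\Omega)$ vanish on $\partial\Omega$. Suppose that $f$ is periodic, that $\delta_k\ge0$, and that $|L_\varepsilon e|\le\delta_k|f(x/\varepsilon)|$ in $\Omega\cap\varepsilon(k+Q)$ for each $k\in\mathbb Z^n$. Then
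$$\|e\|_\infty\le C[f]\,\|\delta\|,\qquad\text{where}\quad\|\delta\|=\Big(\varepsilon^n\sum_k\delta_k^p\Big)^{1/p}.$$

*Proof.* Again assume $|f|\le1+Lb$ with $|b|\le1$. The function $b+2+n-|y|^2$ is at least $1$ on $Q$ and is negative outside $B_R$. So $b_0=(b+2+n-|y|^2)_+^3$ is supported in $B_R$ and, by the chain rule,
$$0\le b_0\le C,\qquad Lb_0\ge|f|\mathbf 1_Q-C\mathbf 1_{B_R}.$$
Put $b_1(x)=\varepsilon^2\sum_k\delta_kb_0(x/\varepsilon-k)$. Then $0\le b_1\le C\varepsilon^{2-n/p}\|\delta\|$ and
$$L_\varepsilon(b_1\pm e)\ge-C\sum_k\delta_k\mathbf 1_{B_{R\varepsilon}(\varepsilon k)}.$$
The balls have bounded overlap, so the right side has $L^n(\Omega)$ norm at most $C\|\delta\|$. The ABP estimate finishes the proof. ∎

### 2.3. Harmonic functions

**Lemma 7.** Suppose that $\bar LV=0$ in $\Omega$ and $\|V\|_{C^{1,1/2}(\overline\Omega)}\le1$. If $z\in C(\overline\Omega)$ solves $L_\varepsilon z=0$ and $|z-V|\le\varepsilon$ on $\partial\Omega$, then $|z-V|\le C\varepsilon$ in $\Omega$.

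*Proof.* Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Interior estimates, applied to $V$ minus an affine function, give $|D^jV|\le Cd^{3/2-j}$ for $2\le j\le4$.

Let $-\bar L\rho=1$ in $\Omega$ with $\rho=0$ on $\partial\Omega$. By (F1), Hopf's lemma and interior estimates,
$$cd\le\rho\le Cd,\qquad\rho+|D\rho|^2\ge c,\qquad|D^j\rho|\le Cd^{1-j}\quad(1\le j\le4).$$
Consequently
$$\bar L\sqrt\rho=-\tfrac12\rho^{-1/2}-\tfrac14\rho^{-3/2}\bar AD\rho\cdot D\rho\le-c\rho^{-3/2}.$$

*The interior.* For $M\ge1$ put $V_1=V+M\varepsilon\sqrt\rho$. On $\{d\ge M\varepsilon\}$ we have $\varepsilon\le C\rho$ and $|D^jV_1|\le C\rho^{3/2-j}$ for $2\le j\le4$, with $C$ independent of $M$. On this set, (2.1) gives
$$L_\varepsilon\big(V_1+\varepsilon^2\chi^{jl}D_{jl}V_1\big)\le\varepsilon\rho^{-3/2}\big(-cM+C_1+C_1|D\chi|^2\big)$$
and
$$L_\varepsilon\big(\varepsilon^3\rho^{-3/2}|\chi|^2\big)\ge\varepsilon\rho^{-3/2}\big(2\lambda|D\chi|^2-C|D\chi|-C\big)\ge\varepsilon\rho^{-3/2}\big(\lambda|D\chi|^2-C\big).$$
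Fix $M=M(n,\lambda,\Lambda,\Omega)$ large. Then
$$V_1+\varepsilon^2\chi^{jl}D_{jl}V_1-(C_1/\lambda)\,\varepsilon^3\rho^{-3/2}|\chi|^2$$
is a supersolution in $\{d>M\varepsilon\}$, and it differs from $V$ there by at most $C\varepsilon$. The same construction applies to $-V$. Put
$$S=\max_{\overline\Omega}|z-V|,\qquad S'=\max_{\{d\le M\varepsilon\}}|z-V|.$$
Comparison gives $S\le S'+C\varepsilon$.

*The boundary layer.* Let $s=M\varepsilon$. Since $S\le3$, we may assume that $s$ is smaller than the exterior ball radius of $\Omega$. Given $x$ with $d(x)\le s$, let $x_0$ be a nearest boundary point and let $B_s(x_1)$ be the exterior ball at $x_0$. With $N=n\Lambda/\lambda$, the function
$$\Xi=\frac{1-(|\cdot-x_1|/s)^{-N}}{1-3^{-N}}$$
is a nonnegative supersolution in $\Omega\cap B_{3s}(x_1)$ and equals $1$ on $\partial B_{3s}(x_1)$. Comparison gives $|z-V(x_0)|\le C\varepsilon+S\,\Xi$ in that set.

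Since $|x-x_1|\le2s$, we get $S'\le\kappa S+C\varepsilon$, where $\kappa=(1-2^{-N})/(1-3^{-N})<1$. Together with $S\le S'+C\varepsilon$, this yields $S\le C\varepsilon$. ∎

## 3. Sources placed on a lattice

For $f\in L^p(\mathbb R^n)$ supported in $B_R$, define the periodic functions
$$f^0(y)=\sum_kf(y-k),\qquad f^i(y)=\sum_k(k_i-y_i)f(y-k),\qquad f^*(y)=\sum_k|f(y-k)|,$$
where $1\le i\le n$. Let $\sigma_\varepsilon\ge0$ be a standard mollifier supported in $B_\varepsilon$.

**Proposition 8.** Suppose that $\langle f^0\rangle=1$ and $[f^*]\le C_0$. Let $g\in W^{2,p}(\mathbb R^n)$ satisfy
$$\|g\|_{L^p}+\varepsilon\|g\|_{W^{2,p}}\le C_0,$$
and put $g_k=(g*\sigma_\varepsilon)(\varepsilon k)$. Let $Z$ and $v$ vanish on $\partial\Omega$ and solve
$$-L_\varepsilon Z=\sum_kg_kf(x/\varepsilon-k),\qquad-\bar Lv=g\qquad\text{in }\Omega.$$
Then $\|Z-v\|_\infty\le C\varepsilon$, where $C$ also depends on $C_0$.

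*Proof.* **Step 1: correctors.** Define periodic functions $\psi^{jl}$ and $\psi^{ijl}$, vanishing at $0$, by
$$L\psi^{jl}=f^0\bar a_{jl}-a_{jl},\qquad L\psi^{ijl}=f^i\bar a_{jl}-2(AD\psi^{jl})_i-c^{ijl}.$$
The first right side has zero mean because $\langle f^0\rangle=1$. The constants $c^{ijl}$ are chosen so that the second has zero mean. Since $|f^0|+|f^i|\le Cf^*$, two applications of Lemma 5 give
$$\|\psi^{jl}\|_\infty+[D\psi^{jl}]+|c^{ijl}|+\|\psi^{ijl}\|_\infty+[D\psi^{ijl}]\le C.$$

**Step 2: slowly varying terms.** Fix a ball $\mathcal B$ containing the $2R$-neighbourhood of $\Omega$. Let $\mathcal G$ be the inverse of $-\bar L$ in $\mathcal B$ with zero boundary values. It is bounded from $W^{j,p}(\mathcal B)$ to $W^{j+2,p}(\mathcal B)$ for $j=0,2$. Put
$$V_0=\mathcal Gg,\qquad V_0'=-c^{ijl}D_i\,\mathcal G(D_{jl}V_0).$$
Then $\bar LV_0'=c^{ijl}D_{ijl}V_0$ and, with norms taken over $\mathcal B$,
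$$\|V_0\|_{W^{2,p}}+\|V_0'\|_{W^{1,p}}\le C,\qquad\|V_0\|_{W^{4,p}}+\|V_0'\|_{W^{3,p}}\le C/\varepsilon. \tag{3.1}$$
Let $V=V_0*\sigma_\varepsilon$ and $V'=V_0'*\sigma_\varepsilon$. In the $R$-neighbourhood of $\Omega$ they satisfy $-\bar LV=g*\sigma_\varepsilon$ and $\bar LV'=c^{ijl}D_{ijl}V$. Define
$$Y=V+\varepsilon^2\psi^{jl}D_{jl}V+\varepsilon^3\psi^{ijl}D_{ijl}V+\varepsilon\big(V'+\varepsilon^2\chi^{jl}D_{jl}V'\big).$$
We use the elementary estimate
$$|D^j(F*\sigma_\varepsilon)(x)|\le C\varepsilon^{-j-n/p}\|F\|_{L^p(B_\varepsilon(x))}. \tag{3.2}$$
By (3.1), $DV_0$ and $V_0'$ are bounded by $C$. Hence $|V-V_0|+\varepsilon|V'|+\varepsilon^3|D^2V'|\le C\varepsilon$. By (3.2), $\varepsilon^2|D^2V|+\varepsilon^3|D^3V|\le C\varepsilon^{3/2}$. Therefore
$$|Y-V_0|\le C\varepsilon\quad\text{in }\overline\Omega. \tag{3.3}$$

**Step 3: the residual.** For $x\in\Omega$ set
$$E(x)=\sup_{B_{R\varepsilon}(x)}\big(\varepsilon^2|D^4V|+\varepsilon^3|D^5V|+\varepsilon^2|D^3V'|+\varepsilon^3|D^4V'|\big).$$
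Taylor expansion of $g_k=-\bar LV(\varepsilon k)$ about $x$ gives
$$L_\varepsilon Z=f^0\bar a_{jl}D_{jl}V+\varepsilon f^i\bar a_{jl}D_{ijl}V+O(Ef^*).$$
Let $F=1+f^*+|D\chi|+\sum|D\psi^{ijl}|$, so that $[F]\le C$. By (2.1),
$$L_\varepsilon Y=(a_{jl}+L\psi^{jl})D_{jl}V+\varepsilon\big(2(AD\psi^{jl})_i+L\psi^{ijl}\big)D_{ijl}V+\varepsilon\bar LV'+O(EF).$$
The explicit terms in these two formulas agree. Hence $|L_\varepsilon(Y-Z)|\le CE(x)F(x/\varepsilon)$.

Let $\delta_k$ be the supremum of $E$ over $\Omega\cap\varepsilon(k+Q)$, or $0$ if this set is empty. By (3.2),
$$\delta_k\le C\varepsilon^{2-n/p}\big\||D^4V_0|+|D^3V_0'|\big\|_{L^p(\mathcal B\cap B_{2R\varepsilon}(\varepsilon k))}.$$
Summing $p$-th powers and using (3.1) gives $\|\delta\|\le C\varepsilon$. Let $e$ solve $L_\varepsilon e=L_\varepsilon(Y-Z)$ with $e=0$ on $\partial\Omega$. Lemma 6 gives $|e|\le C\varepsilon$.

**Step 4: boundary values.** The function $z=Y-Z-e$ solves $L_\varepsilon z=0$. By (3.3), $|z-(V_0-v)|\le C\varepsilon$ on $\partial\Omega$. Also $\bar L(V_0-v)=0$ and $\|V_0-v\|_{W^{2,p}(\Omega)}\le C$. Lemma 7 gives $|z-(V_0-v)|\le C\varepsilon$ in $\Omega$. Thus $Z=Y-e-z=v+O(\varepsilon)$. ∎

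The next lemma is the reason why the geometry of $K$ plays no role. It assumes no upper bound on $W$ or $\nu$.

**Lemma 9.** Let $W\in W^{2,p}_{\rm loc}$ be periodic, with $\min W=0$ and $\nu:=1-LW\ge0$. Then there are $0\le\Pi\in W^{2,p}(\mathbb R^n)$ and $f\in L^p(\mathbb R^n)$, both supported in $B_R$, such that
$$\nu\mathbf 1_Q=f-L\Pi,\qquad\langle f^0\rangle=1,\qquad[f^*]\le C,\qquad\|\Pi^0-W\|_\infty\le C,$$
where $\Pi^0=\sum_k\Pi(\cdot-k)$.

*Proof.* Solve $-Lz=\nu\mathbf 1_Q$ in $B_R$ with $z=0$ on $\partial B_R$. Comparison with $W+(R^2-|y|^2)/(2n\lambda)$ gives
$$0\le z\le W+C. \tag{3.4}$$
Write $S(a,b)=\{a\sqrt n\le|y|\le b\sqrt n\}$. The shell $S(2,3)$ contains a translate of $\overline Q$, and hence a zero of $W$. At that point $z\le C$. Moreover $Lz=0$ in the interior of $S(1,4)$, which is connected. Harnack's inequality gives $z\le C$ on $S(\frac32,\frac72)$.

Take a smooth cutoff $0\le\zeta\le1$ equal to $1$ on $B_{2\sqrt n}$ and supported in $B_{3\sqrt n}$. Put
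$$\Pi=\zeta z,\qquad f=L\Pi+\nu\mathbf 1_Q=2AD\zeta\cdot Dz+z\,A:D^2\zeta.$$
Take a second cutoff $\xi$ equal to $1$ on $S(2,3)$ and supported in $S(\frac32,\frac72)$. On its support $z$ is bounded and $Lz=0$, so
$$L(\xi^2z^2)\ge2\lambda\xi^2|Dz|^2-C\xi|Dz|-C\mathbf 1_{B_R}\ge\lambda\xi^2|Dz|^2-C\mathbf 1_{B_R}.$$
It follows that $|f|\le C\mathbf 1_{B_R}+L(C\xi^2z^2)$. Summing over translates gives $[f^*]\le C$.

Summing the translates of $f=L\Pi+\nu\mathbf 1_Q$ gives $L(\Pi^0-W)=f^0-1$. Hence $\langle f^0\rangle=1$, and Lemma 5 gives $\operatorname{osc}(\Pi^0-W)\le C$. At a zero of $W$ we have $0\le\Pi^0\le C$, by (3.4). This proves the last bound. ∎

## 4. Proofs of Theorem 1 and Corollary 2

By homogeneity, assume $\|\varphi\|_{C^{1,1}}\le1$. Write $\beta=\beta_\varepsilon$ and $w^\varepsilon=w(\cdot/\varepsilon)$.

Fix a smooth convex function $\Theta$ with $\Theta(t)=0$ for $t\le1$ and $\Theta(t)=t-2$ for $t\ge3$. For $s>0$ put $\Theta_s(t)=s\Theta(t/s)$. Then
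$$(t-2s)_+\le\Theta_s(t)\le t_+,\qquad0\le\Theta_s'\le1,\qquad0\le\Theta_s''\le C/s.$$

### Step 1: smoothing the effective equation

Let $\gamma=\min\{\beta,1/\varepsilon\}$, and let $v$ solve
$$\bar Lv+\gamma\Theta_\varepsilon(\varphi-v)=0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega.$$
Put $h=\varphi-v$ and $g=\gamma\Theta_\varepsilon(h)$.

Choose $t_0>0$ with $\gamma\Theta_\varepsilon(t_0)=\|\bar L\varphi\|_\infty+1$. Then $\varphi-t_0$ is a subsolution, so $h\le t_0$. Using (F1) and $h_+\le g/\gamma+2\varepsilon$, we obtain
$$0\le g\le C,\qquad h_+\le C/\gamma,\qquad\|h\|_{W^{2,p}(\Omega)}+\|h\|_{C^{0,1}(\overline\Omega)}\le C. \tag{4.1}$$
We also have
$$|g/\beta-h_+|\le C_2\varepsilon. \tag{4.2}$$
Indeed, if $\gamma=\beta$ the left side is at most $2\varepsilon$. Otherwise $\beta>\gamma=1/\varepsilon$, and each of the two terms is $O(\varepsilon)$.

By (4.2), $\beta(h-C_2\varepsilon)_+\le g\le\beta h_+$. So $v$ is a subsolution of (1.1) and $v+C_2\varepsilon$ is a supersolution. Therefore
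$$v\le v_\beta\le v+C_2\varepsilon. \tag{4.3}$$

Since $h\le0$ on $\partial\Omega$, the function $g$ has compact support in $\Omega$. Extend it by zero. We claim that
$$\|g\|_{W^{2,p}(\mathbb R^n)}\le C/\varepsilon. \tag{4.4}$$
Let $J=\int_{\{h>0\}}|Dh|^{2p}$. As $h_+=0$ on $\partial\Omega$, integration by parts and Hölder's inequality give
$$J=-\int_\Omega h_+\operatorname{div}\big(|Dh|^{2p-2}Dh\big)\le C\|h_+\|_\infty\|D^2h\|_{L^p}\,J^{1-1/p}.$$
Thus $J^{1/p}\le C/\gamma$. Now $D^2g=\gamma\Theta_\varepsilon''(h)\,Dh\otimes Dh+\gamma\Theta_\varepsilon'(h)D^2h$, so
$$\|D^2g\|_{L^p}\le C\gamma\varepsilon^{-1}J^{1/p}+C\gamma\le C/\varepsilon.$$
Poincaré's inequality now gives (4.4).

### Step 2: smoothing the charge on $K$

Let $0<\delta<\min\{1,T/3\}$. No constant below depends on $\delta$. Put
$$W=T-2\delta-\Theta_\delta(\tau).$$
This function is constant near $K$, so it belongs to $W^{2,p}_{\rm loc}(\mathbb R^n)$. It satisfies $\min W=0$ and $|W-Tw|\le2$. The function $\nu=1-LW$ equals $1$ near $K$, and off $K$ it is given by
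$$\nu=1-\Theta_\delta'(\tau)+\Theta_\delta''(\tau)\,AD\tau\cdot D\tau.$$
Hence $\nu\ge0$, and $\nu=0$ where $\tau\ge3\delta$. Let $\Pi$ and $f$ be given by Lemma 9.

### Step 3: a supersolution

By (4.1) and (4.4), Proposition 8 applies to $f$ and $g$. With its $g_k\ge0$ and $Z$, define
$$U=Z+\varepsilon^2\sum_kg_k\Pi(x/\varepsilon-k)\in W^{2,p}(\Omega).$$
Then
$$-L_\varepsilon U=\sum_kg_k\,(\nu\mathbf 1_Q)(x/\varepsilon-k)\ge0. \tag{4.5}$$

The function $g$ is bounded by $C$ and is Lipschitz with constant $C\gamma$. So $|g_k-g(x)|\le C\min\{1,\gamma\varepsilon\}$ whenever $|x-\varepsilon k|\le R\varepsilon$. Also $\Pi\ge0$, and
$$\varepsilon^2\Pi^0=\varepsilon^2Tw+O(\varepsilon^2)=w/\beta+O(\varepsilon^2).$$
It follows that
$$\Big|\varepsilon^2\sum_kg_k\Pi(x/\varepsilon-k)-\frac{g}{\beta}\,w^\varepsilon\Big|\le C\Big(\frac{\gamma\varepsilon}{\beta}+\varepsilon^2\Big)\le C\varepsilon.$$
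Combining this with Proposition 8 and (4.2), we get
$$|U-v-h_+w^\varepsilon|\le C_3\varepsilon\quad\text{in }\overline\Omega. \tag{4.6}$$

### Step 4: the upper bound

Let $u^0$ solve $-L_\varepsilon u^0=\|L_\varepsilon\varphi\|_\infty$ with $u^0=0$ on $\partial\Omega$. By comparison, $u^0\ge\varphi$.

On $\varepsilon K$ we have $w^\varepsilon=1$, so $U+C_3\varepsilon\ge v+h_+\ge\varphi$ there. Also $U\ge0$ on $\partial\Omega$. By (4.5) and (F3), $\min\{u^0,U+C_3\varepsilon\}$ is admissible. Hence
$$u_\varepsilon\le v+h_+w^\varepsilon+C\varepsilon.$$

### Step 5: the lower bound

Let $u$ be admissible. As $\delta\downarrow0$, the compact sets $\{x\in\overline\Omega:\tau(x/\varepsilon)\le3\delta\}$ decrease to $\varepsilon K\cap\overline\Omega$. We may therefore choose $\delta$ so small that $u\ge\varphi-\varepsilon$ on this set. Construct $U$ with this $\delta$.

If $g_k>0$, then $h>0$ somewhere in $\Omega\cap B_\varepsilon(\varepsilon k)$. By (4.1), $h\ge-C_4\varepsilon$ on $\overline\Omega\cap\varepsilon(k+Q)$. So (4.5) shows that $L_\varepsilon U=0$ outside the compact set
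$$\Sigma=\{x\in\overline\Omega:\ \tau(x/\varepsilon)\le3\delta,\ h(x)\ge-C_4\varepsilon\}.$$
On $\Sigma$ we have $v+h_+\le\varphi+C_4\varepsilon$, so (4.6) gives $U\le\varphi+C\varepsilon\le u+C\varepsilon$. On $\partial\Omega$, (4.6) gives $U\le C_3\varepsilon$.

Comparison in $\Omega\setminus\Sigma$ yields $U\le u+C\varepsilon$ in all of $\Omega$. By (4.6),
$$v+h_+w^\varepsilon\le u+C\varepsilon.$$
This inequality does not involve $\delta$, and we take the infimum over $u$.

For $0\le w\le1$, the map $t\mapsto t+(\varphi-t)_+w$ is $1$-Lipschitz. By (4.3), we may therefore replace $v$ by $v_\beta$ in both bounds. This proves Theorem 1. ∎

**Remark 10 (irregular sets).** Any closed periodic $K$ is a decreasing intersection of smooth periodic sets $K_j$. The corresponding functions $\tau_j$ increase to a limit $\tau$, and $T_j\uparrow T=\sup\tau\in(0,\infty]$.

If $u$ is admissible for $K$ and $\eta>0$, then $\min\{u^0,u+\eta\}$ is admissible for $K_j$ when $j$ is large. So the solutions for $K_j$ decrease pointwise to the solution for $K$. Passing to the limit shows that (1.2) holds for every $K$, with $w=\limsup_jw_j$ and $\beta_\varepsilon=1/(\varepsilon^2T)\ge0$.

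### Proof of Corollary 2

As in Step 1, $\beta(\varphi-v_\beta)_+\le C$. Also $v_\beta\ge0$.

Apply the weak Harnack inequality to $W$, which satisfies $LW\le1$ and $\min W=0$, and let $\delta\to0$. For some $q_0=q_0(n,\lambda,\Lambda)\in(0,1]$ we obtain
$$\int_Q(Tw)^{q_0}\le C. \tag{4.7}$$
The corrector term in (1.2) is at most $C\min\{1,\varepsilon^2Tw^\varepsilon\}$. By (4.7), it tends to $0$ in every $L^q(\Omega)$, $q<\infty$. This proves the first assertion.

For $0\le\beta_1<\beta_2<\infty$ we have
$$0\le v_{\beta_2}-v_{\beta_1}\le C\min\{\beta_2-\beta_1,\ 1/\beta_1\}. \tag{4.8}$$
The lower bound follows by comparison. It implies $-\bar L(v_{\beta_2}-v_{\beta_1})\le(\beta_2-\beta_1)\|\varphi\|_\infty$, which gives the first upper bound. The second holds because $v_{\beta_1}+C/\beta_1$ lies above $\varphi$ and is therefore a supersolution of (1.1) for $\beta_2$.

Thus $\beta\mapsto v_\beta$ is continuous from $[0,\infty]$ to $C(\overline\Omega)$, and $v_\infty\ge\varphi$. Suppose that $v_{\beta_1}=v_{\beta_2}$ with $\beta_1<\beta_2\le\infty$. Then this function lies above $\varphi$, so it is $\bar L$-harmonic and hence zero. This is impossible when $\max\varphi>0$. In that case $\beta\mapsto v_\beta$ is a homeomorphism of the compact space $[0,\infty]$ onto its image in $L^1(\Omega)$. The criterion follows. ∎

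## 5. Proof of Theorem 3

From now on, constants may depend on all the fixed data, and $r$ is small. We use one more known result.

**(F6)** If $A$ has Dini mean oscillation, nonnegative solutions of $D_{ij}(a_{ij}m)=0$ are continuous and satisfy Harnack's inequality [DK, DEK]. In particular, the invariant density is continuous and strictly positive. If $A\in C^{0,\alpha}$ with $0<\alpha<1$, then $m\in C^{0,\alpha}$ [Sj, BS].

Write $A_0=A(0)$, $L^r=a_{ij}(rz)D_{ij}$ and $w_r(z)=w(rz)$. Note that $\beta_\varepsilon=1/(r^{n-2}T)$.

Let $P$ be the capacitary potential of $H$. Thus $P=1$ on $H$, $A_0:D^2P=0$ off $H$, and $P\to0$ at infinity. Off $H$ it satisfies
$$0\le P\le C(1+|z|)^{2-n},\qquad|D^2P|\le C(1+|z|)^{-n}.$$

### Step 1: blow-up of the invariant density

By periodizing the test function, we have
$$\int L^r\psi(z)\,m(rz)\,dz=0\qquad\text{for all }\psi\in C_c^2(\mathbb R^n). \tag{5.1}$$
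Take $\psi=(4-|z|^2)_+^N$ with $N$ large. Then
$$L^r\psi\ge2N(4-|z|^2)_+^{N-2}\big(2(N-1)\lambda|z|^2-4n\Lambda\big).$$
The right side is at least $-C$ in $B_1$, nonnegative outside $B_1$, and at least $c$ in $B_{3/2}\setminus B_1$. Hence $m_{3r/2}\le Cm_r$ for all $r>0$. This is the known doubling property of adjoint solutions; see [FS].

It follows that $m_r>0$, and that the measures $\mu_r=m_r^{-1}m(rz)\,dz$ are locally uniformly bounded. By (5.1), any weak limit of $\mu_r$ as $r\to0$ is a nonnegative distributional solution of $A_0:D^2\mu=0$ in $\mathbb R^n$. By Weyl's lemma and Liouville's theorem, it is a multiple of Lebesgue measure. Since $\mu_r(B_1)=|B_1|$,
$$\mu_r\rightharpoonup dz\qquad\text{as }r\to0. \tag{5.2}$$
In particular $m_{2r}/m_r\to1$. Hence $m_r\le Cr^{-1/2}$, and $r^{n-2}m_r\to0$.

### Step 2: bounds for $w$

For $s\in(0,1)$ put $\Psi_s(z)=(A_0^{-1}z\cdot z)^{-s/2}$. Then
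$$A_0:D^2\Psi_s=-s(n-2-s)(A_0^{-1}z\cdot z)^{-s/2-1}.$$
By continuity of $A$, there is $r_0\in(0,\frac14)$, depending on $s$, such that
$$L^r\Psi_s\le-c|z|^{-s-2}\qquad\text{for }0<|z|\le r_0/r. \tag{5.3}$$
Since $L(Tw)=1\ge0$ off $K$, the local maximum principle and (4.7) give
$$Tw\le C\qquad\text{on }\overline Q\setminus B_{r_0}. \tag{5.4}$$
Comparison in $B_{r_0/r}\setminus H$ then gives
$$w_r\le C/T+C\Psi_s\qquad\text{in }B_{r_0/r}. \tag{5.5}$$
If $0\notin H$, the singularity of $\Psi_s$ is harmless, because $\Psi_s\to+\infty$ there. Also $T\ge c$, because a fixed ball is disjoint from $K$.

### Step 3: an identity for $\beta_\varepsilon$

Fix $\zeta\in C_c^\infty(\mathbb R^n)$ with $0\le\zeta\le1$ and $\zeta=1$ on an open ball that is centred at $0$ and contains $H$. The function $(1-\zeta(y/r))w(y)$ on $Q$ extends to a periodic $W^{2,p}_{\rm loc}$ function $\theta$. The identity $\langle L\theta\rangle=0$ reads
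$$\beta_\varepsilon\int_Q\big(1-\zeta(y/r)\big)m(y)\,dy=\int F_r(z)\,m(rz)\,dz=m_r\int F_r\,d\mu_r, \tag{5.6}$$
where
$$F_r=2A(rz)D\zeta\cdot Dw_r+w_r\,A(rz):D^2\zeta.$$
The integral on the left of (5.6) tends to $1$.

We have $0\le w_r\le1$, $w_r=1$ on $H$, and $L^rw_r=r^2/T\to0$ in $B_{r_0/r}\setminus H$. By (F1), the functions $w_r$ are bounded in $C^{1,1/2}$ on bounded subsets of $\mathbb R^n\setminus H$, up to $\partial H$. Thus the $F_r$ are uniformly bounded, and (5.6) gives
$$1/T\le Cr^{n-2}m_r\to0. \tag{5.7}$$
By (5.5), each subsequential limit of $w_r$ tends to $0$ at infinity. It also equals $1$ on $H$ and solves the frozen equation off $H$. So it is $P$.

Hence $F_r$ converges uniformly to $F_0=2A_0D\zeta\cdot DP+P\,A_0:D^2\zeta$. Integration by parts gives
$$\int F_0=\int A_0D\zeta\cdot DP=\int A_0DP\cdot DP=\operatorname{Cap}_{A_0}(H).$$
Now (1.3) follows from (5.2) and (5.6), and the convergence criterion follows from Corollary 2.

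By (5.4), (5.5) and (5.7), $w\to0$ uniformly on $Q\setminus B_{\sqrt r}$. Theorem 1 and (4.8) then give uniform convergence on $\Omega^\varepsilon$. This proves part 1. Part 2 follows from (F6).

### Step 4: Hölder coefficients

Let $A\in C^{0,\alpha}$ and take $s=1-\alpha$ in Step 2. Since $m$ is bounded, (5.7) gives $1/T\le Cr^{n-2}$. In $B_{r_0/r}\setminus H$, using $n\ge3$,
$$|L^r(w_r-P)|\le Cr^n+Cr^\alpha|z|^\alpha(1+|z|)^{-n}\le Cr^\alpha|z|^{\alpha-3}.$$
Moreover $w_r-P=0$ on $\partial H$, and $|w_r-P|\le Cr^{n-2}\le Cr^\alpha\Psi_{1-\alpha}$ on $\partial B_{r_0/r}$. By (5.3) and comparison,
$$|w_r-P|\le Cr^\alpha\Psi_{1-\alpha}\qquad\text{in }B_{r_0/r}\setminus H. \tag{5.8}$$
Interior $W^{2,p}$ estimates near the support of $D\zeta$ give $|F_r-F_0|\le Cr^\alpha$. By (F6), $m(rz)=m(0)+O(r^\alpha)$ there. The integral on the left of (5.6) is $1+O(r^n)$. Therefore
$$|\beta_\varepsilon-\beta_0|\le Cr^\alpha.$$
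Together with Theorem 1 and (4.8), this proves (1.4).

Finally, (5.4) and (5.8) give
$$w\le C\big(r^{(n-2)/2}+r^\alpha\big)=C(\varepsilon+r^\alpha)\qquad\text{on }Q\setminus B_{\sqrt r}.$$
This proves the estimate on $\Omega^\varepsilon$. ∎

## 6. Proof of Theorem 4

### 6.1. A family with explicit invariant density

We use radial operators of the type studied by Gilbarg and Serrin [GS]. Let $\ell\in C^{1,1}_{\rm loc}(0,\infty)$ vanish on $[\frac14,\infty)$. Suppose that $b(t)=t\ell'(t)$ satisfies $|b|\le\frac12$ and $b(0+)=0$. For $y\in Q$ put
$$A(y)=I+\frac{b(|y|)}{n-1}\Big(I-\frac{y\otimes y}{|y|^2}\Big),\qquad A(0)=I,$$
and extend $A$ periodically. It is continuous and uniformly elliptic. For $y\ne0$,
$$\operatorname{div}\big(e^{\ell(|y|)}A\big)=e^{\ell(|y|)}\Big(\ell'(|y|)-\frac{b(|y|)}{|y|}\Big)\frac y{|y|}=0.$$
Since $e^{\ell(t)}\le Ct^{-1/2}$ near $0$, this also holds across the origin in the sense of distributions. Hence
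$$m=e^{\ell(|y|)}/M,\qquad M=\int_Qe^{\ell(|y|)}\,dy.$$
As $e^\ell A=I$ near $\partial Q$, the divergence theorem gives
$$\int_Qe^\ell a_{ij}=\int_QD_l\big(y_i\,e^\ell a_{lj}\big)=\delta_{ij}.$$
So $\bar A=I/M$.

For fixed $t\in(0,1)$ we have $\ell(rt)-\ell(r)\to0$ as $r\to0$, and $|\ell(rt)-\ell(r)|\le\frac12|\log t|$. Dominated convergence gives $m_r=(1+o(1))e^{\ell(r)}/M$. Thus (1.3) becomes
$$\beta_\varepsilon=(1+o(1))\,e^{\ell(r)}\operatorname{Cap}_{\bar A}(\overline B_1). \tag{6.1}$$

We also record a bound for the modulus of continuity of $A$. If $\omega$ is a concave modulus, then
$$|b(t)|+t|b'(t)|\le\delta\,\omega(t)\quad\Longrightarrow\quad|A(y)-A(y')|\le C\delta\,\omega(|y-y'|). \tag{6.2}$$
It suffices to check this within one cell. If $|y-y'|\ge|y|/2$, use $|A(y)-I|\le C\delta\omega(|y|)$ at both points. Otherwise use $|DA(y)|\le C\delta\omega(|y|)/|y|$ along the segment, and the fact that $\omega(t)/t$ is nonincreasing.

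Below, $\zeta$ is a smooth cutoff on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[\frac14,\infty)$.

**Proof of (a).** Since $\int_0^{1/4}dt/t=\infty$, we can choose a smooth $\ell$ that equals $\log s$ near $0$ and has $\sup|t\ell'(t)|$ as small as we wish. Then $A$ is smooth and close to $I$, and (6.1) gives the claim. ∎

**Proof of (b).** Let $J(t)=\int_t^1\omega(s)\,ds/s$ and $F(s)=\sqrt s\,\sin\sqrt s$. The derivatives $F'$ and $F''$ are bounded on $[0,\infty)$. Put
$$\ell(t)=\delta\,\zeta(t)F(J(t)).$$
Since $0\le t\omega'(t)\le\omega(t)$ a.e., we have $|b|+t|b'|\le C\delta\omega$. By (6.2), $A$ has modulus $\omega$ when $\delta$ is small.

As $r\to0$ we have $J(r)\to\infty$. So the continuous function $\ell(r)$ has lower limit $-\infty$ and upper limit $+\infty$. By (6.1), every $\beta\in[0,\infty]$ is a subsequential limit of $\beta_\varepsilon$. Corollary 2 and (4.8) finish the proof. ∎

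**Proof of (d).** Take $\ell(t)=-\delta\zeta(t)t^\alpha$ with $\delta>0$ small. By (6.2), $A\in C^{0,\alpha}$.

Let $\bar\tau(t)$ be the mean of $\tau$ over $\partial B_t$, and let $\sigma=|\partial B_1|$. Integrate $\operatorname{div}(e^\ell AD\tau)=-e^\ell$ over $Q\setminus B_t$ and use $A(y)y=y$. This gives
$$\sigma t^{n-1}e^{\ell(t)}\,\bar\tau'(t)=M+O(t^n),\qquad r<t<\tfrac14.$$
We have $\bar\tau(r)=0$, and $\bar\tau(\frac14)=T+O(1)$ by (5.4). Integrating in $t$ and using $\alpha<1\le n-2$, we find
$$\frac1{\beta_\varepsilon}=r^{n-2}T=\frac M\sigma\Big(\frac1{n-2}+\frac{\delta\,r^\alpha}{n-2-\alpha}\Big)+o(r^\alpha).$$
Hence $\beta_0-\beta_\varepsilon\ge cr^\alpha$.

The function $e=v_{\beta_0}-v_{\beta_\varepsilon}\ge0$ satisfies
$$(\beta_0-\beta_\varepsilon)(\varphi-v_{\beta_0})_+\le-\bar Le+\beta_0e.$$
The set $\{\varphi>v_{\beta_0}\}$ is nonempty because $\max\varphi>0$. Test the inequality with a fixed nonzero function $0\le\xi\in C_c^\infty(\{\varphi>v_{\beta_0}\})$. This gives $e(x_0)\ge cr^\alpha$ at some point $x_0\in\operatorname{supp}\xi$.

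The functions $e$ are uniformly Lipschitz, and there is a point $x_1$ with $|x_1-x_0|\le C\varepsilon$ and $w(x_1/\varepsilon)=0$. By Theorem 1,
$$v_{\beta_0}(x_1)-u_\varepsilon(x_1)\ge cr^\alpha-C\varepsilon.$$
Since $2\alpha<n-2$, we have $\varepsilon=o(r^\alpha)$. This proves (d). ∎

### 6.2. Proof of (c)

The obstruction is the third-order homogenized tensor, as in [GTY]. Let $A$ agree with $I$ except for the entries
$$a_{12}=a_{21}=\tfrac14\cos2\pi y_1,\qquad a_{22}=1+\tfrac14\sin2\pi y_1.$$
Then $m=1$ and $\bar A=I$. The correctors depend only on $y_1$. The only nonzero ones are $\chi^{12}=\chi^{21}$ and $\chi^{22}$, with
$$D_1\chi^{12}=-\frac{\sin2\pi y_1}{8\pi},\qquad D_1\chi^{22}=\frac{\cos2\pi y_1}{8\pi}.$$
It follows that
$$\big\langle2(AD\chi^{jl})_i\big\rangle D_{ijl}=\frac1{32\pi}D_2^3.$$

Take $\Omega=B_1$ and $\varphi=\frac18-|x|^2$, and let $\beta$ be either $\beta_\varepsilon$ or $\beta_0$. The function $v_\beta$ is radial and positive in $B_1$. In the annulus $\frac12<|x|<1$ we have $\varphi<0$. There the corrector term vanishes, and
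$$v_\beta=\kappa\Gamma,\qquad\Gamma=|x|^{2-n}-1.$$
Here $c\le\kappa\le C$, because $\beta_\varepsilon\to\beta_0>0$.

The function $D_2^3\Gamma$ is odd in $x_2$ and not identically zero. So it is positive on some ball $\mathcal D$ whose closure lies in the annulus. Let $V'>0$ solve
$$-\Delta V'=\frac1{32\pi}D_2^3\Gamma\ \text{ in }\mathcal D,\qquad V'=0\ \text{ on }\partial\mathcal D.$$
Let $\chi^{ijl}$ be a periodic solution of $L\chi^{ijl}=\langle2(AD\chi^{jl})_i\rangle-2(AD\chi^{jl})_i$, and put
$$Y=\Gamma+\varepsilon V'+\varepsilon^2\chi^{jl}D_{jl}(\Gamma+\varepsilon V')+\varepsilon^3\chi^{ijl}D_{ijl}\Gamma.$$
All these functions are smooth on $\overline{\mathcal D}$. By (2.1), $L_\varepsilon Y=O(\varepsilon^2)$.

Let $E=\sup_{\overline{\mathcal D}}|u_\varepsilon-\kappa\Gamma|$. Every admissible $u$ satisfies $u\ge\kappa Y-E-C\varepsilon^2$ on $\partial\mathcal D$. By comparison, the same holds in $\mathcal D$ with a larger $C$. Take the infimum over $u$ and evaluate at the centre $x_0$ of $\mathcal D$. This gives
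$$2E\ge\kappa\varepsilon V'(x_0)-C\varepsilon^2.$$
Thus $E\ge c\varepsilon$ for all small $\varepsilon$. ∎
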